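\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ax}{\mathrm{ax}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\begin{document}
\title{The subgroup growth spectrum of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Schlage-Puchta showed that the growth coefficients of virtually free
groups are the non-negative rational numbers. We determine, for every
$d\geq 2$, the growth coefficients of the $d$-generated groups in three
classes. Virtually free groups give all rational numbers in $[0,d-1]$,
linear groups give exactly the numbers in this interval which belong to
the level $\Pi_3$ of the arithmetical hierarchy, and groups of virtual
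cohomological dimension at most 2 give the whole interval. We also
characterize, up to asymptotic equality, the functions above
$n!^\epsilon$ which count the subgroups of a $d$-generated linear group.
\end{abstract}
\maketitle

Let $s_n(\Gamma)$ count the index $n$ subgroups of a finitely generated
group $\Gamma$. The growth coefficient
\[
\mu(\Gamma)=\limsup_{n\to\infty}\frac{\log(1+s_n(\Gamma))}{n\log n}
\]
compares this function with the powers of $n!$. If $\Gamma$ can be
generated by $d$ elements, then $s_n(\Gamma)\leq n\cdot n!^{d-1}$, and so
$0\leq\mu(\Gamma)\leq d-1$. Schlage-Puchta \cite[Theorem 1]{SP} proved
that the values of $\mu$ on virtually free groups are exactly the
non-negative rational numbers. The coefficient is also rational for
Fuchsian groups and for right-angled Artin groups, see \cite{BPR} and
the references given there. All these groups are linear. On the other
hand, Pyber \cite{Pyber} used products of alternating groups to
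prescribe subgroup growth, and every non-negative real number is the
growth coefficient of one of the groups of this kind constructed by
Kassabov and Nikolov \cite{KN} (compare Lemma~\ref{Lem:Count} below).
Their groups contain arbitrarily large alternating groups and are not
linear. As there are only countably many finitely generated linear
groups, one may ask which countable set takes the place of $\Q$ when
virtually free groups are replaced by linear ones.

Following \cite{ZW}, let $\Pi_3$ be the set of real numbers of the form
$\inf_i\sup_j\inf_k q(i,j,k)$, where $q:\N^3\to\Q$ is bounded and
computable. This set contains every limit of a computable sequence of
rational numbers. Our main result is the following.

\begin{Theo}
\label{thm:Main}
Let $d\geq2$. The set of all $\mu(\Gamma)$, where $\Gamma$ is
$d$-generated and
\begin{enumerate}
\item[(a)] virtually free, is $\Q\cap[0,d-1]$;
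\item[(b)] linear over some field, is $\Pi_3\cap[0,d-1]$;
\item[(c)] of virtual cohomological dimension at most $2$, is $[0,d-1]$.
\end{enumerate}
In {\rm(b)} one obtains the same set from groups which are linear over
$\Z$, from subgroups of hyperbolic groups, and from recursively
presented groups.
\end{Theo}

Part (a) is the theorem of \cite{SP} with the least possible number of
generators. Virtually free groups are the groups of virtual
cohomological dimension at most 1, so (c) shows that no restriction on
$\mu$ survives in the next dimension. Most of the work goes into (b).
Here we prescribe not only $\mu(\Gamma)$ but the function $s_n(\Gamma)$
itself, without any regularity assumption. A function $f:\N\to\N_0$ is
called upper semicomputable if the set $\{(n,y):f(n)<y\}$ is recursively
enumerable.

\begin{Theo}
\label{thm:Function}
Let $d\geq 2$ and $\epsilon>0$, and let $f:\N\to\N_0$ be any function
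with $f(n)=\Oh(n!^{d-1-\epsilon})$. Then there is a $d$-generated group
$\Gamma$ of virtual cohomological dimension at most $2$ such that
\[
s_n(\Gamma)=f(n)+\Oh(n!^{\epsilon}).
\]
If $f$ is upper semicomputable, then $\Gamma$ can be chosen as a subgroup
of a hyperbolic group which is linear over $\Z$.
\end{Theo}

Standard arguments show that neither assumption on $f$ can be dropped.

\begin{Theo}
\label{thm:Converse}
Let $\Gamma$ be a $d$-generated group, $d\geq2$. If $\Gamma$ is not free
of rank $d$, then $|\Hom(\Gamma,S_n)|=\Oh(n!^{d-\epsilon})$ for some
$\epsilon>0$, and $\mu(\Gamma)<d-1$. If $\Gamma$ is recursively
presented, then $n\mapsto s_n(\Gamma)$ is upper semicomputable and
$\mu(\Gamma)\in\Pi_3$.
\end{Theo}

Finitely generated linear groups have solvable word problem
\cite{Rabin}, hence are recursively presented, and the free group
satisfies $s_n(F_d)\sim n\cdot n!^{d-1}$, see \cite[Chapter 2]{LS}. The
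two theorems therefore give the following characterization. {\em Suppose
that $f(n)\geq n!^\delta$ for some $\delta>0$ and all large $n$. Then
there is a $d$-generated linear group with $s_n(\Gamma)\sim f(n)$ if and
only if either $f(n)\sim n\cdot n!^{d-1}$, or $f$ is asymptotic to an
upper semicomputable function which is $\Oh(n!^{d-1-\epsilon})$ for some
$\epsilon>0$.}

The proofs rest on three constructions. The first is a variant of the
amalgams in \cite{SP}, with an alternating group in place of a cyclic
edge group. It yields Theorem~\ref{thm:Main}(a), and it supplies
virtually free groups with few subgroups.

\begin{Prop}
\label{prop:Amalgam}
For $6\leq k<m$ let $V_{m,k}=A_m\ast_{A_k}A_m$, where $A_k$ acts on the
first $k$ points in both factors. Then
\[
\frac{m-k-1}{m}\leq\mu(V_{m,k})\leq
\max\left(\frac{m-k-1}{m},\ \Big(1-\frac km\Big)^2+\frac1k\right).
\]
If $6$ divides $m$, then $V_{m,k}$ is $2$-generated.
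\end{Prop}

The second is an effective form of the theorem of Kassabov and Nikolov
\cite{KN} that topologically finitely generated products of alternating
groups are profinite completions. They use $22(c+1)$ generators for
multiplicities below $|A_n|^c$; for certain products without repeated
factors, Kionke and Schesler \cite{KS} need only two. We require a
recursive presentation as well as control of the number of generators,
and give a direct proof.

\begin{Prop}
\label{prop:Product}
For $d\geq2$ and $\epsilon>0$ there is some $n_0$ with the following
property. For all integers $0\leq k_n\leq n!^{d-1-\epsilon}$,
$n\geq n_0$, there is a $d$-generated group $Q$ with profinite completion
$\prod_{n\geq n_0}A_n^{k_n}$. If $n\mapsto k_n$ is upper semicomputable,
then $Q$ can be chosen to be recursively presented.
\end{Prop}

The third is a version of the construction of Rips \cite{Rips} which
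hardly changes the subgroup growth and does not increase the number of
generators. Linear versions of this construction go back to Haglund and
Wise \cite{HW}. The idea of making the kernel a quotient of a given group
is used by Belegradek and Osin \cite{BO} and, for cubulated groups, by
Arenas \cite{Arenas}.

\begin{Prop}
\label{prop:Rips}
Let $d\geq 2$, let $Q^*$ be a finitely generated group, and let $Q$ be a
$d$-generated subgroup which is not free of rank $d$. For all
sufficiently large $m\equiv3\pmod4$ there is an exact sequence
$1\to N\to G\to Q^*\to1$ such that $N$ is a quotient of $V_{m,m-1}$, the
preimage of $Q$ is $d$-generated, and $G$ has virtual cohomological
dimension at most $2$. If $Q^*$ is finitely presented, then $G$ can be
chosen to be hyperbolic and linear over $\Z$.
\end{Prop}

We give two further applications. Apart from the values close to 0, the
whole spectrum occurs inside a single group, and hence in a fixed
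dimension.

\begin{Prop}
\label{prop:One}
For every $\delta>0$ there is a hyperbolic group $G$, linear over $\Z$,
such that each $\alpha\in\Pi_3$ with $\alpha\geq\delta$ is the growth
coefficient of a finitely generated subgroup of $G$.
\end{Prop}

We have not been able to determine the spectrum of finitely presented
groups. However, the problem reduces to hyperbolic groups, and the answer
differs from the one for linear groups.

\begin{Prop}
\label{prop:Presented}
For $d\geq2$, the $d$-generated finitely presented groups have the same
set of growth coefficients as the $d$-generated hyperbolic groups which
are linear over $\Z$. This set is a proper subset of $\Pi_3\cap[0,d-1]$.
\end{Prop}

\section{Preliminary observations}

We write $[n]=\{1,\ldots,n\}$ and $g^h=h^{-1}gh$. Permutations act on the
right, and automorphisms of trees on the left. We often use the
well-known fact that
\begin{equation}
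\label{eq:Alt}
\langle\Alt(B),\Alt(B')\rangle=\Alt(B\cup B')
\quad\mbox{if $|B|,|B'|\geq3$ and $B\cap B'\neq\emptyset$.}
\end{equation}
The first lemma is essentially \cite[Lemma 1]{SP}, and the second is the
usual estimate for extensions, compare \cite[Section 1.3]{LS}.

\begin{Lem}
\label{Lem:Hom}
For a finitely generated group $\Gamma$ we have
$\mu(\Gamma)=\max(0,\mu_h(\Gamma))$, where
\[
\mu_h(\Gamma)=\limsup_{n\to\infty}
\frac{\log|\Hom(\Gamma,S_n)|}{n\log n}-1.
\]
\end{Lem}
\begin{proof}
One inequality follows from $s_n(\Gamma)\leq|\Hom(\Gamma,S_n)|/(n-1)!$.
For the other, let $\beta>\mu(\Gamma)$, so that
$s_n(\Gamma)\leq Cn!^\beta$ with some $C\geq1$. Summing over the at most
$2^n$ possible lists of orbit sizes, we see that $\Gamma$ has at most
$(2C)^nn!^\beta$ non-isomorphic actions on $n$ points. Each of them gives
at most $n!$ homomorphisms, whence $\mu_h(\Gamma)\leq\beta$.
\end{proof}

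\begin{Lem}
\label{Lem:Extension}
Let $N$ be a finitely generated normal subgroup of $\Gamma$, and let
$\Gamma/N$ be $d$-generated. Then $\Gamma$ has at most
$e^{dn}n!^{d/k}s_k(N)$ subgroups $H$ of index $n$ with $(N:H\cap N)=k$.
\end{Lem}
\begin{proof}
The index of $HN$ is $j=n/k$, so there are at most
$j\cdot j!^{d-1}\leq j!^d\leq n!^{d/k}$ choices for $HN$, and there are
$s_k(N)$ choices for $H\cap N$. Fix elements $g_1,\ldots,g_{dj}$ which
generate $HN$ modulo $N$. Then $H$ is generated by $H\cap N$ and elements
$g_i\nu_i$ with $\nu_i\in N$, where only the cosets $\nu_i(H\cap N)$
matter. This leaves at most $k^{dj}\leq e^{dn}$ possibilities.
\end{proof}

\begin{Lem}
\label{Lem:Pi3}
Let $\alpha\in\Pi_3$ and $\gamma\in\Q$ satisfy $0<\alpha<\gamma$. Then
there is an upper semicomputable function $f$ with
$1\leq f(n)\leq n!^\gamma$ and
$\limsup\frac{\log f(n)}{n\log n}=\alpha$.
\end{Lem}
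\begin{proof}
Write $\alpha=\inf_i\alpha_i$ with $\alpha_i=\sup_j\inf_kq(i,j,k)$. For
$i\geq1$ and $\rho\in\frac1i\Z\cap[0,\gamma]$ let $S(i,\rho)$ be the
statement that for each $i'\leq i$ there is some $j$ with
$q(i',j,k)\geq\rho$ for all $k$. It is true if $\rho<\alpha$, and it
implies $\rho\leq\min_{i'\leq i}\alpha_{i'}$. If we encode the $i$
witnesses $j$ by one integer $u$, it takes the form
$\exists u\,\forall k\,R(i,\rho,u,k)$ with $R$ decidable.

Call a quadruple $(i,\rho,u,v)$ good if $R(i,\rho,u,k)$ holds for all
$k$, and $v$ is the least non-negative integer such that for each $u'<u$
the statement $R(i,\rho,u',k)$ fails for some $k\leq v$. The condition on
$v$ is decidable, so the quadruples which are not good form a recursively
enumerable set. A pair $(i,\rho)$ extends to exactly one good quadruple
if $S(i,\rho)$ is true, and to none otherwise.

List all quadruples computably and without repetition. Put
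$f(n)=\lfloor n!^\rho\rfloor$ if the $n$-th quadruple $(i,\rho,u,v)$ is
good, and $f(n)=1$ if it is not. Then $f$ is upper semicomputable. Each
$i$ occurs in finitely many good quadruples, and the largest $\rho$ among
them lies between $\alpha-1/i$ and $\min_{i'\leq i}\alpha_{i'}$. Both
bounds tend to $\alpha$, which proves the lemma.
\end{proof}

Let us derive Theorem~\ref{thm:Main} from Theorems~\ref{thm:Function} and
\ref{thm:Converse} and Proposition~\ref{prop:Amalgam}. The integers
$0,\ldots,d-1$ are the coefficients of $F_1,\ldots,F_d$, and these groups
belong to all classes under consideration.

The coefficient of a virtually free group is rational by
\cite[Theorem 3]{SP}. Given a rational number $\alpha\in(0,1)$, let $m$
be a large multiple of 6 with $\alpha m\in\Z$, and put
$k=(1-\alpha)m-1$. As $m\to\infty$, the quantity $(1-k/m)^2+1/k$ tends to
$\alpha^2<\alpha$. Thus $V_{m,k}$ is 2-generated with coefficient
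$\alpha$. By Lemma~\ref{Lem:Hom}, the $(j+2)$-generated group
$V_{m,k}\ast F_j$ has coefficient $\alpha+j$. Taking $0\leq j\leq d-2$ we
obtain (a).

Finitely generated subgroups of linear or of hyperbolic groups have
solvable word problem. So all groups in (b) are recursively presented,
and their coefficients lie in $\Pi_3$. Conversely, let
$\alpha\in\Pi_3\cap(0,d-1)$, choose a rational $\gamma\in(\alpha,d-1)$,
and take $f$ from Lemma~\ref{Lem:Pi3}. Theorem~\ref{thm:Function} with
$\epsilon<\min(\alpha,d-1-\gamma)$ gives a group with coefficient
$\alpha$ which belongs to all four classes. For (c) we use
$f(n)=\lfloor n!^\alpha\rfloor$ in the same way.

\section{Proof of Theorem~\ref{thm:Converse}}

Suppose that the $d$ generators of $\Gamma$ satisfy a reduced relation
$w$ of length $L\geq1$. Consider the Schreier graph of a $d$-tuple in
$S_n$ which satisfies $w$; loops and double edges count as cycles. From
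each vertex, $w$ traces a closed path without backtracking, and this path
contains a cycle of length at most $L$. Thus every vertex is within
distance $L$ of any maximal family of disjoint cycles of length at most
$L$. Such a family therefore has at least $t=\lfloor cn\rfloor$ members,
where $c^{-1}=L(2d+1)^L$.

Now choose the $d$ permutations independently and uniformly at random. A
cycle of length $l$ can be specified in at most $(2dn)^l$ ways, and
$l\leq n/2$ given distinct edges are all present with probability at most
$(2/n)^l$. Since $tL\leq n/2$, the expected number of ordered $t$-tuples
of disjoint cycles of length at most $L$ is at most $(L(4d)^L)^t$. Hence
\[
|\Hom(\Gamma,S_n)|\leq n!^d\,\frac{(L(4d)^L)^t}{t!}=n!^{d-c+o(1)},
\]
and the first assertion follows from Lemma~\ref{Lem:Hom}.

Next let $\Gamma$ be recursively presented, and let $\Gamma_k$ be defined
by the first $k$ relators. The number $s_n(\Gamma_k)$ can be computed by
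inspecting all $d$-tuples in $S_n$, and
$s_n(\Gamma)=\min_ks_n(\Gamma_k)$. So $s_n(\Gamma)$ is upper
semicomputable, and
\[
\mu(\Gamma)=\inf_{i\geq2}\,\sup_{n\geq i}\,\inf_k\,
\frac{\log(1+s_n(\Gamma_k))}{n\log n}.
\]
The right-hand side is unchanged if we replace the fraction by a
computable rational approximation with error at most $1/n$. Hence
$\mu(\Gamma)\in\Pi_3$.

\section{Proof of Proposition~\ref{prop:Amalgam}}

We count homomorphisms according to their restrictions to the factors, as
in \cite{SP}. Put $G=A_m$ and $C=A_k$, and for a finite $G$-set $X$ put
$\psi(X)=|X/C|-2|X/G|$. If a fixed finite group $K$ acts on a set $X$ of
size $n$, and $\xi_i$ are the multiplicities of the transitive $K$-sets,
then $|\Aut_K X|=\prod\xi_i!\,a_i^{\xi_i}$ with $1\leq a_i\leq|K|$. Since
$n^\xi e^{-n}\leq\xi!\leq n^\xi$ for $0\leq\xi\leq n$, this is
$n^{|X/K|}e^{\Oh(n)}$. Let $X,Y$ be $G$-sets of size $n$. The number of
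homomorphisms $V_{m,k}\to S_n$ whose restrictions are isomorphic to $X$
and $Y$ is zero unless $X\cong Y$ as $C$-sets, and then it is
\[
\frac{n!}{|\Aut_GX|}\cdot\frac{|\Aut_CY|}{|\Aut_GY|}
=n!\,n^{(\psi(X)+\psi(Y))/2}e^{\Oh(n)}.
\]
There are polynomially many pairs $(X,Y)$, the choice $X=Y$ is always
possible, and $\psi$ is additive. Therefore $\mu_h(V_{m,k})$ is the
maximum of $\psi(X)/|X|$ over the transitive $G$-sets $X$.

The trivial action gives $-1$, and the natural action gives $(m-k-1)/m$.
Let $X$ be any other transitive $G$-set, with point stabilizer $H$. By
(\ref{eq:Alt}), the maximal sets $B\subseteq[m]$ with $|B|\geq3$ and
$\Alt(B)\leq H$ are disjoint. Their sizes $b_i$ are at most $m-2$, since
$A_{m-1}$ is maximal in $A_m$. It follows that $\sum(b_i-2)\leq m-4$. The
proportion of points of $X$ fixed by $C$ equals the proportion of
$k$-sets $S$ with $\Alt(S)\leq H$. As $\binom bk/(b-2)$ is non-decreasing
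for $b\geq3$, this proportion is
\[
\binom mk^{-1}\sum_i\binom{b_i}{k}\leq\binom mk^{-1}\binom{m-2}{k}
\leq\Big(1-\frac km\Big)^2.
\]
All other orbits of $C$ have at least $k$ points, so
$\psi(X)/|X|\leq(1-k/m)^2+1/k$. The bounds for $\mu(V_{m,k})$ now follow
from Lemma~\ref{Lem:Hom}.

Suppose that $6\mid m$. Take $x=(2\,3\ldots m)$ in the first factor and
$y=(1\,2\,3)(6\,7\ldots m)$ in the second. Then $y^{m-5}=(1\,2\,3)$ lies
in $C$, and its conjugates under $\langle x\rangle$ generate the first
factor. In particular $\langle x,y\rangle$ contains $C$. It therefore
contains the conjugates $(4\,5\,i)$, $6\leq i\leq m$, of $(4\,5\,6)$ under
$\langle y\rangle$, and these together with $C$ generate the second
factor. This completes the proof.

We record the consequence which makes Proposition~\ref{prop:Rips} useful.

\begin{Lem}
\label{Lem:Kernel}
Let $1\to N\to\Gamma\to Q\to1$ be exact, where $Q$ is $d$-generated and
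$N$ is a quotient of $V_{m,m-1}$, $m\geq7$. Then
$s_n(\Gamma)=s_n(Q)+\Oh(n!^{(d+3)/m})$.
\end{Lem}
\begin{proof}
We have $\mu(V_{m,m-1})\leq m^{-2}+(m-1)^{-1}<2/m$, hence
$s_k(N)=\Oh(k!^{2/m})$. As $N$ is generated by images of $A_m$, it has no
proper subgroup of index less than $m$. By Lemma~\ref{Lem:Extension}, the
number of index $n$ subgroups of $\Gamma$ which do not contain $N$ is
$\Oh(ne^{dn}n!^{(d+2)/m})$.
\end{proof}

\section{Proof of Proposition~\ref{prop:Product}}

We first define a $d$-generated group without non-trivial finite
quotients, and then show that its finitely presented approximations have
many alternating quotients.

Fix $m>\max(34,32d/\epsilon)$ coprime to 6, and put $p=m-30$. In $P=A_m$
consider
\[
\gamma_1=(1\,2\,3),\quad\gamma_2=(1\,2\,4),\quad
\tau=(25\ 26\ 27),\quad\sigma=(28\ 29\ 30).
\]
Divide $\{1,\ldots,24\}$ into six consecutive blocks of size 4. A
permutation of these blocks, preserving the order within each block,
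defines an element of $P$. Let $\pi_1$ and $\pi_2$ be the elements which
come from $(1\,2\,3)(4\,5\,6)$ and $(1\,4)(2\,5)(3\,6)$. For $l\geq1$ let
$\Delta_l$ be generated by $P$ and symbols $z,u_2,\ldots,u_d$, subject to
the relations of $P$ and
\begin{gather}
\label{eq:R1}
z^2=zz^{\pi_1}z^{\pi_1^2}=1,\qquad
u_i^p=(u_i\sigma)^{p+2}=1\quad(2\leq i\leq d),\\
\label{eq:R2}
[\tau,z]=[\tau,u_2]=[z,u_2]=1,\\
\label{eq:R3}
[\gamma_1,\gamma_2^{c^j}]=1\quad(1\leq j\leq l),\qquad
\mbox{where }c=zz^{\pi_2}.
\end{gather}
The elements $\tau,z,u_2$ commute and have coprime orders, so they are
powers of their product. Moreover $\tau$ and $(1\,2\ldots m)$ generate
$P$. Hence the free group $F=F_d$ maps onto $\Delta_l$ by
\begin{equation}
\label{eq:Gens}
x_1\mapsto(1\,2\ldots m),\qquad x_2\mapsto\tau zu_2,\qquad
x_i\mapsto u_i\quad(3\leq i\leq d).
\end{equation}
Let $M_l$ be the kernel, and let $M$ be the union of the ascending chain
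of the $M_l$.

Every finite quotient of $F/M$ is trivial. We argue as Gruenberg
\cite{Gruenberg} did for wreath products. In such a quotient $c^j=1$ for
some $j\geq1$, so $\gamma_1$ and $\gamma_2$ commute, and the simple group
$P$ has trivial image. Then (\ref{eq:R1}) becomes $z^2=z^3=1$ and
$u_i^p=u_i^{p+2}=1$. As $p$ is odd, the claim follows.

\begin{Lem}
\label{Lem:Quotients}
There are an integer $n_0$ and a computable family of epimorphisms
$\rho_{n,i}:F\to A_n$, where $n\geq n_0$ and $1\leq i\leq K_n$, with
pairwise distinct kernels, such that $K_n$ is computable,
$K_n\geq n!^{d-1-\epsilon}$, and $\rho_{n,i}(M_l)=1$ whenever
$n\geq16^{l+1}$.
\end{Lem}
\begin{proof}
Let $n$ be large, let $b$ be the largest integer with $16^b\leq n$, and
let $t=4^{b-1}t'$ be the largest multiple of $4^{b-1}$ with $mt\leq n$.
We work on the set $\Omega=([m]\times[t])\sqcup L$ of size $n$, so that
$|L|<m\sqrt n$. The sets $\{i\}\times[t]$ are called rows, and the sets
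$[m]\times\{a\}$ columns. The group $P$ acts on the first coordinate and
fixes $L$ pointwise.

The first 24 rows form six bands of four consecutive rows. Writing
$[t]=[4]^{b-1}\times[t']$, we identify each band with
$[4]^{\Z/b\Z}\times[t']$, where coordinate $0$ gives the position of the
row within the band. Let $\iota_0$ and $\iota_1$ be the involutions of
this set which permute the coordinates indexed by $\Z/b\Z$ according to
$i\mapsto-i$ and $i\mapsto1-i$. We let $z$ act as $\iota_0$ on bands 1
and 2, as $\iota_1$ on bands 4 and 5, and trivially elsewhere. Then $z$
is even and satisfies its two relations in (\ref{eq:R1}). The element $c$
preserves the first band and acts there as $\iota_0\iota_1$, a cyclic
shift of the coordinates by one step. Both $\gamma_1$ and
$\gamma_2^{c^j}$ are supported on this band, the former acting on
coordinate $0$ and the latter on coordinate $\pm j$. So (\ref{eq:R3})
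holds for $l<b$.

Fix, by some computable rule, a set $U$ of $(m-32)t$ points which
contains $L$ and avoids the first 32 rows. Put $\omega_a=(31,a+1)$ for
$1\leq a<t$, and $\omega_t=(32,1)$. Call a permutation admissible if it
is a product of $t$ disjoint $p$-cycles
\[
\big((30,a),\ \omega_a,\ \ast,\ \ldots,\ \ast\big),\qquad 1\leq a\leq t,
\]
where the stars are points of $U$. As $p-2=m-32$, there are
$((m-32)t)!$ admissible permutations. Choose any $d-1$ of them, with
repetition allowed, as $u_2,\ldots,u_d$. The $a$-th cycle of $u_i$ meets
the support of $\sigma$ only in $(30,a)$, so $u_i\sigma$ is a product of
$t$ disjoint cycles of length $p+2$. This gives the rest of
(\ref{eq:R1}), and (\ref{eq:R2}) holds because $\tau$, $z$ and $u_2$ have
disjoint supports. Thus (\ref{eq:Gens}) defines a homomorphism
$\rho:F\to\Alt(\Omega)$ which kills $M_l$ for all $l<b$.

We claim that its image $H=\langle P,z,u_2,\ldots,u_d\rangle$ is
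$\Alt(\Omega)$. The columns are orbits of $P$, and the cycles of $u_2$
join consecutive columns and join each point of $L$ to a column. Hence
$H$ is transitive. The support of $\sigma^{u_2}$ consists of rows 28 and
29 and the points $\omega_a$. It meets the support of $(1\ 2\ 32)\in P$
in the single point $\omega_t$. The commutator of these two elements is
therefore a 3-cycle, which moves $\omega_t$ and a point $\omega'$ of row
28 or 29. Let $B$ be a maximal set which contains its support and
satisfies $\Alt(B)\leq H$. By (\ref{eq:Alt}), each element of $H$ which
fixes a point of $B$ preserves $B$. Now $z$ and the $u_i$ fix $\omega'$,
and $P$ is generated by its stabilizers of $\omega_t$ and $\omega'$. So
$B$ is $H$-invariant, and $B=\Omega$.

Finally, two of these epimorphisms have the same kernel if and only if
they are conjugate under $\Sym(\Omega)$, which can be decided. The
elements of $P$ are images of words which do not depend on the choice of
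the $u_i$. A conjugating element must therefore lie in the centralizer of
$P$, which has order $t!\,|L|!$. Hence the number $K_n$ of distinct
kernels is at least
\[
\frac{((m-32)t)!^{d-1}}{t!\,|L|!}=n!^{(d-1)(1-32/m)-1/m+o(1)},
\]
and this exceeds $n!^{d-1-\epsilon}$ for large $n$. We choose one
epimorphism for each kernel.
\end{proof}

Given the integers $k_n$, put $I=\{(n,i):n\geq n_0,\ 1\leq i\leq k_n\}$
and
\[
M_I=M\cap\bigcap_{\lambda\in I}\ker\rho_\lambda,\qquad Q=F/M_I.
\]
Write $G_\lambda$ for the image of $\rho_\lambda$. These groups are
non-abelian simple and the kernels are distinct, so $F$ maps onto
$\prod_{\lambda\in J}G_\lambda$ for every finite $J\subseteq I$.

An element of $M$ is killed by all but finitely many $\rho_\lambda$. Thus
$D=M/M_I$ embeds into $\bigoplus_{\lambda\in I}G_\lambda$, and we show
that this map is onto. Let $\lambda\in I$. Since $F/M$ has no non-trivial
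finite quotient, there is some $w\in M$ with $\rho_\lambda(w)\neq1$.
Choose $v\in F$ such that $\rho_\lambda(v)$ does not commute with
$\rho_\lambda(w)$, while $\rho_{\lambda'}(v)=1$ for the finitely many
other $\lambda'\in I$ with $\rho_{\lambda'}(w)\neq1$. Then $[w,v]\in M$
maps to a non-trivial element of the summand $G_\lambda$, and the images
of its conjugates generate this summand. We may therefore identify $D$
with the direct sum, each summand being normal in $Q$.

Let $K$ be a normal subgroup of finite index in $Q$. Then $KD=Q$, because
$Q/D=F/M$, and $K\cap D$ is the sum of all $G_\lambda$ with $\lambda$
outside some finite set $J$. For $\lambda\in J$ the normal subgroups $K$
and $G_\lambda$ intersect trivially, hence commute, and so
$\rho_\lambda(K)=1$. As $(Q:K)=\prod_{\lambda\in J}|G_\lambda|$, it
follows that $K$ is the kernel of $Q\to\prod_{\lambda\in J}G_\lambda$.
The profinite completion of $Q$ is therefore
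$\prod_{\lambda\in I}G_\lambda=\prod_nA_n^{k_n}$.

By Lemma~\ref{Lem:Quotients}, a word $w$ lies in $M_I$ if and only if
there is some $l$ such that $w\in M_l$, and $k_n<i$ holds for each of the
finitely many pairs $(n,i)$ with $n<16^{l+1}$ and $\rho_{n,i}(w)\neq1$.
If $n\mapsto k_n$ is upper semicomputable, this condition defines a
recursively enumerable set of words. This proves
Proposition~\ref{prop:Product}.

\section{Proof of Proposition~\ref{prop:Rips}}

We use small cancellation words of the kind introduced by Olshanskii
\cite{Olshanskii}. For groups acting on trees, the required property can
be checked directly. We write $\ax(g)$ for the axis and $\|g\|$ for the
translation length of a hyperbolic automorphism $g$ of a tree.

\begin{Lem}
\label{Lem:Tree}
Let a group $V$ act on a tree $T$ with finite vertex stabilizers. Let
$g_1,g_2\in V$ be hyperbolic, the stabilizer of $\ax(g_\nu)$ being
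$\langle g_\nu\rangle$. Let $q\geq1$, and let $\mathcal H\subseteq V$ be
finite. Consider a finite or countable list of expressions
\begin{equation}
\label{eq:Relator}
r=h_1g^{e_1}h_2g^{e_2}\cdots h_kg^{e_k},
\end{equation}
each with its own prescribed $k\geq1$, $g\in\{g_1,g_2\}$ and
$h_i\in\mathcal H\setminus\langle g\rangle$. Then the exponents can be
chosen as multiples of $q$ in such a way that all $r$ are hyperbolic and
the following holds. For $r,r'$ in the list and $v\in V$, the
intersection of $\ax(r)$ and $v\,\ax(r')$ has length less than
$10\|r\|/k$, where $k$ belongs to $r$, unless $r$ and $r'$ are the same
member of the list and $v\in\langle r\rangle$.
\end{Lem}
\begin{proof}
Let $\mathcal L$ be the set of translates of $\ax(g_1)$ and $\ax(g_2)$.
Distinct lines in $\mathcal L$ do not share a ray. Otherwise there would
be $a,a'\in V$ translating these lines by the same amount towards the end
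of the ray. All elements $(a')^{-j}a^j$, $j\geq1$, would fix its first
vertex, so two of them would coincide. Then $a$ and $a'$ would have a
common non-trivial power, and hence the same axis. Moreover, each vertex
lies on finitely many lines of $\mathcal L$, because vertex stabilizers
and the quotients $\ax(g_\nu)/\langle g_\nu\rangle$ are finite. So there
are finitely many orbits of intersecting pairs, and distinct lines in
$\mathcal L$ intersect in length at most some constant $D$.

Fix a vertex $o_\nu\in\ax(g_\nu)$, and let $D'$ bound the distances from
$o_\nu$ to $ho_\nu$ for $h\in\mathcal H$ and $\nu=1,2$. Put
$C=10(D+D'+1)$. Going through the list in order, we choose for each $r$ a
number $\Lambda\geq10C$ and multiples $e_i$ of $q$ such that the lengths
$\lambda_i=e_i\|g\|$ lie in $[\Lambda,2\Lambda]$. We can do this so that
any two of all the lengths chosen for the list differ by more than $2C$.

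Consider one $r$, and let $o$ be the chosen vertex of $\ax(g)$. Put
$v_1=h_1$ and $v_{i+1}=v_ig^{e_i}h_{i+1}$ for $i\in\Z$, where the indices
of $e_i$, $\lambda_i$ and $h_i$ are read modulo $k$. Then
$v_{i+k}=rv_i$. The lines $L_i=v_i\ax(g)$ satisfy $L_i\neq L_{i+1}$, as
$h_{i+1}\notin\langle g\rangle$. The segment
$[v_io,v_ig^{e_i}o]\subseteq L_i$ has length $\lambda_i$, and it ends
within distance $D'$ of the beginning of the next one. Join consecutive
segments by geodesics and remove all backtracking. At each junction this
shortens both segments by at most $D+D'$. We obtain a line which is
translated by $r$. Hence $r$ is hyperbolic, and $\ax(r)$ consists of
segments $J_i\subseteq L_i$ of length between $\lambda_i-2(D+D')$ and
$\lambda_i$, separated by gaps of length at most $D'$. In particular
$\|r\|\geq k\Lambda/2$.

The line $L_i$ meets $J_{i\pm1}$ in length at most $D$. So the segment
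$\bar J_i=L_i\cap\ax(r)$ extends $J_i$ by at most $D+D'$ at either end,
and its length differs from $\lambda_i$ by at most $C$. Conversely, a
line of $\mathcal L$ which meets $\ax(r)$ in length greater than $C$
meets some $J_i$ in length greater than $D$, and so equals $L_i$.

Now let $Y=\ax(r)\cap v\,\ax(r')$, and mark the data belonging to $r'$
with a prime. Suppose that $Y$ contains some $\bar J_i$ together with the
adjacent edge of $\ax(r)$ at both ends. Then
$L_i\cap v\,\ax(r')=\bar J_i$. Hence $v^{-1}L_i=L'_{i'}$ and
$v^{-1}\bar J_i=\bar J'_{i'}$ for some $i'$, and
$|\lambda_i-\lambda'_{i'}|\leq2C$. By our choice of lengths, $r$ and $r'$
are the same member of the list, and $i'=i+jk$ for some $j$. Then $vr^j$
preserves both $L_i$ and the finite segment $\bar J_i$. Every non-trivial
element of the stabilizer of $L_i$ translates this line, so $v=r^{-j}$.

Otherwise $Y$ contains none of these enlarged segments. They have length
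at most $2\Lambda+C+2$, and consecutive ones begin at most $2\Lambda+C$
apart. So the length of $Y$ is at most
$4\Lambda+2C+2<5\Lambda\leq10\|r\|/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Rips}]
Extend generators $x_1,\ldots,x_d$ of $Q$ to a finite generating set $X$
of $Q^*$. Let $F_d\leq F(X)$ be the corresponding free groups, and let
$R\neq1$ be the kernel of $F_d\to Q$. By Dixon's theorem \cite{Dixon},
the proportion of $d$-tuples in $A_m$ which generate $A_m$ tends to 1. By
Theorem~\ref{thm:Converse}, the proportion which satisfy the relations of
$Q$ tends to 0. So for all large $m$ there is an epimorphism
$\theta:F_d\to A_m$ with $\theta(R)\neq1$, and then $\theta(R)=A_m$.

Let $m\equiv3\pmod4$ be such an integer. Let $P$ and $P'$ be the two
factors of $V_0=V_{m,m-1}$, and put $V=V_0\ast F(X)$. We identify $A_m$
with $P$ and extend $\theta$ to $V\to P$, using the identity on $P$, the
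natural isomorphism on $P'$, and the trivial map on the remaining
elements of $X$. Let $E$ be the kernel. The group $V$ is the fundamental
group of a graph of finite groups consisting of the edge for $V_0$ and
$|X|$ loops with trivial edge groups at the vertex $P$. Let $T$ be its
Bass--Serre tree. Then $E$ acts freely on $T$, and the quotient is a
finite graph. Let $\kappa$ be the number of its vertices.

Let $\pi\in P$ be an $m$-cycle, $\pi'$ its copy in $P'$, and
$g_1=\pi\pi'$. Then $\|g_1\|=2$, and $\ax(g_1)$ lies in the Bass--Serre
tree $T_0\subseteq T$ of $V_0$. We claim that its stabilizer is
$\langle g_1\rangle$. Since $vT_0$ and $T_0$ are disjoint for
$v\notin V_0$, the stabilizer lies in $V_0$. The subgroup $K$ fixing the
axis pointwise lies in an edge stabilizer, so $\theta(K)$ fixes a point
of $[m]$. As $\theta(K)$ is normalized by the $m$-cycle
$\theta(g_1)=\pi^2$, it is trivial, and so is $K$. An element reversing
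the axis would now invert $g_1$, and its image would invert $\pi^2$. This
is impossible, because for $m\equiv3\pmod4$ every permutation inverting
an $m$-cycle is odd. Finally, all translation lengths in $V_0$ are even,
and the claim follows.

Let $g_2\in F_d$ be a root of a non-trivial element of $R$ which is not
itself a proper power. Its axis lies in the Cayley tree of $F(X)$ inside
$T$. Only elements of $F(X)$ map an edge of this subtree into the
subtree, so the stabilizer of $\ax(g_2)$ is $\langle g_2\rangle$. Choose
$q\geq1$ with $g_1^q\in E$ and $g_2^q\in E\cap R$. Among the conjugates
of these powers we find elements
$h\in(E\cap V_0)\setminus\langle g_1\rangle$ and
$h'\in(E\cap R)\setminus\langle g_2\rangle$.

Put $S=(P\cup P')\setminus\{1\}$. For $a\in S$ choose $w_a\in R$ with
$\theta(w_a)=\theta(a)$, and for $v\in V$ put
$\bar v=v\theta(v)^{-1}\in E$. Fix a presentation of $Q^*$ on $X$, which
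is finite if $Q^*$ is finitely presented. By inserting pairs $xx^{-1}$ we
may assume that each relator has at least $60\kappa$ letters. We apply
Lemma~\ref{Lem:Tree} to the following expressions (\ref{eq:Relator}).
\begin{enumerate}
\item[(i)] For $x\in X^{\pm1}$ and $a\in S$ take $k=60\kappa$, $g=g_1$,
$h_1=\overline{x^{-1}ax}$, and $h_2=\cdots=h_k=h$.
\item[(ii)] For $a\in S$ take $k=60\kappa$, $g=g_2$, $h_1=a^{-1}w_a$, and
$h_2=\cdots=h_k=h'$.
\item[(iii)] For each relator $y_1\cdots y_k$ of $Q^*$, where
$y_i\in X^{\pm1}$, take $g=g_1$ and $h_i=\bar y_i$.
\end{enumerate}
Only finitely many different $h_i$ occur. None lies in the corresponding
$\langle g\rangle$, because $\overline{x^{-1}ax}$ and $\bar y_i$ are not
in $V_0$, and $a^{-1}w_a$ is not in $F_d$. Let $W$ be the normal closure
in $V$ of the resulting elements, put $G=V/W$, and let $N$ be the image
of $V_0$.

The relations (i) show that $N$ is normal. If we kill $V_0$, the relators
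(i) become trivial, those in (ii) become elements of $R$, and those in
(iii) become the relators of $Q^*$. Hence $G/N=Q^*$. By (ii), the image
of $F_d$ contains $N$, so it is the full preimage of $Q$.

All relators lie in $E$. Thus $E/W$ has finite index in $G$, and $W$ is
the normal closure in $E$ of the $P$-conjugates of the relators.
Collapsing the lifts of a spanning tree of $T/E$ turns $T$ into the
Cayley tree of $E$ with respect to a finite basis. Let $\mathcal R$ be
the set of those $V$-conjugates of the relators and their inverses which
are cyclically reduced in this basis. If $w\in\mathcal R$ is conjugate to
$r^{\pm1}$, then $\|r\|\leq\kappa|w|$, since a geodesic contains at most
$\kappa-1$ consecutive collapsed edges. If $w$ has a non-empty initial
segment $u$ in common with some $w'\in\mathcal R$, $w'\neq w$, then also
$w'\neq w^{-1}$, and the axes of $w$ and $w'$ in $T$ share at least $|u|$
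edges. Lemma~\ref{Lem:Tree} gives
\[
|u|<\frac{10\|r\|}{60\kappa}\leq\frac{|w|}{6}.
\]
The lemma also shows that the stabilizer of $\ax(w)$ is
$\langle w\rangle$, so $w$ is not a proper power.

Thus $E/W$ has a $C'(1/6)$ presentation without proper powers. Keeping
one relator from each class under cyclic permutation and inversion, we
get an aspherical presentation complex \cite{CCH}, so $E/W$ has
cohomological dimension at most 2. If $Q^*$ is finitely presented, this
presentation is finite, and $E/W$ is hyperbolic. By Wise \cite{Wise},
finitely presented $C'(1/6)$ groups act properly and cocompactly on
CAT(0) cube complexes. By Agol \cite[Theorem 1.1]{Agol}, a hyperbolic
group with such an action is virtually the fundamental group of a compact
special cube complex, and these fundamental groups are linear over $\Z$
by Haglund and Wise \cite{HW}. Hyperbolicity and linearity over $\Z$ pass
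to finite extensions, so $G$ has both properties.
\end{proof}

\section{Proof of Theorem~\ref{thm:Function}}

It remains to count subgroups in a product of alternating groups.
Estimates of this kind were given by Pyber \cite{Pyber}; we need one
with a main term.

\begin{Lem}
\label{Lem:Count}
Let $n_1$ be sufficiently large, and let $Q$ be a $d$-generated group
with profinite completion $\prod_{a\geq n_1}A_a^{k_a}$, where
$k_a\leq a!^{d-1}$. Then for $n\geq n_1$
\[
s_n(Q)=nk_n+\Oh\big(n!^{(2d+3)/n_1}\big).
\]
\end{Lem}
\begin{proof}
We use the following case of \cite[Theorem 5.2A]{DM}: for large $a$,
every subgroup of index less than $\binom a3$ in $A_a$ lies between the
pointwise and the setwise stabilizer of a set of at most two points.

A factor $A_a$ with $a>n$ acts trivially on any set of size $n$, so we
may count in the finite $d$-generated group
$\prod_{n_1\leq a\leq n}A_a^{k_a}$. This group has no proper subgroup of
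index less than $n_1$. Let $H$ have index $n$, and call a simple factor
active if it is not contained in $H$. The orbits of an active factor
$N\cong A_a$ on the cosets of $H$ have the common length
$k=(N:H\cap N)\geq a\geq n_1$.

Suppose first that some active factor $N$ is intransitive. Then $HN$ is a
proper subgroup, so $n/k\geq n_1$ and $k!\leq n!^{1/n_1}$. Given $k$,
there are at most $k\cdot k!^{d-1}\leq k!^d$ choices for $N$, and
$s_k(N)\leq k!^2$ because $N$ is 2-generated. By
Lemma~\ref{Lem:Extension}, there are at most $ne^{dn}n!^{(2d+2)/n_1}$
subgroups of this kind.

Now suppose that all active factors are transitive. The subgroup $H$ is
determined by the active factors and a subgroup of their product. Since
the centralizer of a transitive group is semiregular, there is either one
active factor $A_a$, or there are two, both of order $a!/2=n$. A single
active factor with $a=n$ gives exactly the $n$ point stabilizers, which
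accounts for the term $nk_n$. For a single active factor with
$a<n<\binom a3$, the quoted theorem gives $n\geq\binom a2$ and leaves at
most $a^2$ subgroups of this factor. Then $a=\Oh(\sqrt n)$, and this case
contributes $e^{o(n)}$ subgroups in all. In the remaining cases
$a=\Oh(n^{1/3})$. There are then $e^{o(n)}$ choices for the active
factors. Their product has order $g=e^{\Oh(n^{1/3}\log n)}$, and hence at
most $g^{\log_2g}=e^{o(n)}$ subgroups.
\end{proof}

Let $d$, $\epsilon$ and $f$ be as in Theorem~\ref{thm:Function}, and take
$n_0$ from Proposition~\ref{prop:Product}. Choose $n_1\geq n_0$ so large
that Lemma~\ref{Lem:Count} applies, that $(2d+3)/n_1\leq\epsilon$, and
that $f(n)/n\leq n!^{d-1-\epsilon}$ for all $n\geq n_1$. Put
$k_n=\lfloor f(n)/n\rfloor$ for $n\geq n_1$, and $k_n=0$ otherwise.
Proposition~\ref{prop:Product} and Lemma~\ref{Lem:Count} give a
$d$-generated group $Q$ with
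\[
s_n(Q)=f(n)+\Oh(n!^\epsilon).
\]
As $Q$ has no subgroup of index 2, it is not free of rank $d$.

If $f$ is upper semicomputable, then so is $n\mapsto k_n$. In this case
$Q$ is recursively presented, and by Higman's theorem \cite{Higman} it
embeds into a finitely presented group $Q^*$. Otherwise we put $Q^*=Q$.
Apply Proposition~\ref{prop:Rips} with $m\geq(d+3)/\epsilon$, and let
$\Gamma\leq G$ be the preimage of $Q$. Then $\Gamma$ is $d$-generated and
inherits the bound on the dimension from $G$, and Lemma~\ref{Lem:Kernel}
gives $s_n(\Gamma)=f(n)+\Oh(n!^\epsilon)$. This proves
Theorem~\ref{thm:Function}, and with it Theorem~\ref{thm:Main}.

\section{Proof of Propositions~\ref{prop:One} and \ref{prop:Presented}}

\begin{proof}[Proof of Proposition~\ref{prop:One}]
By \cite{Higman} there is a finitely presented group $U$ which contains a
copy of every finitely generated recursively presented group. Apply
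Proposition~\ref{prop:Rips} to $Q=Q^*=U$ with $m>1+5/\delta$, and let $G$
be the resulting group. Let $\alpha\in\Pi_3$, $\alpha\geq\delta$, and put
$d=\lfloor\alpha\rfloor+2$. By Theorem~\ref{thm:Main}, the group $U$ has
a $d$-generated subgroup with coefficient $\alpha$. As
$(d+3)/m\leq(\alpha+5)/m<\alpha$, Lemma~\ref{Lem:Kernel} shows that its
preimage in $G$ has coefficient $\alpha$ as well.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Presented}]
Hyperbolic groups are finitely presented. Conversely, let $Q$ be
$d$-generated and finitely presented. If $\mu(Q)$ is $0$ or $d-1$, this
value is attained by a free group. Otherwise apply
Proposition~\ref{prop:Rips} with $Q^*=Q$ and $m>(d+3)/\mu(Q)$. The group
$G$ is $d$-generated, hyperbolic and linear over $\Z$, and
$\mu(G)=\mu(Q)$ by Lemma~\ref{Lem:Kernel}.

For finitely presented $Q$ the function $s_n(Q)$ is computable. Hence
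$\mu(Q)$ belongs to the set $\Pi_2$ of numbers $\inf_i\sup_jq(i,j)$ with
$q:\N^2\to\Q$ computable. By \cite{ZW} the inclusion
$\Pi_2\subset\Pi_3$ is strict. Both sets are invariant under integer
translations, so $\Pi_3\setminus\Pi_2$ meets $[0,1]$.
\end{proof}

\end{document}
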